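# Concealment and Sample Size in Identification Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much a researcher must conceal in order to manipulate a decision maker who observes population-level data. We ask how many hidden dimensions suffice to reproduce, up to an error $\varepsilon$ in the decision maker's incentives, everything that unrestricted concealment can achieve. For every bounded expected-utility problem, the answer is the number of observations that an honest analyst needs before her in-sample optimum stops overstating the true optimum. The equivalence holds up to a constant in the accuracy and a factor $\varepsilon^{-2}$ times a logarithm. It does not depend on the number of states or actions, and it applies alike to maxmin, minimax regret, and Bayesian decision makers. Consequently, boundedly many hidden dimensions suffice if and only if the value of the problem can be estimated from boundedly many observations. In particular, they suffice in every learnable problem. In treatment choice, the threshold is of the order of the VC dimension of the class of treatment rules.

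## 1 Introduction

Disclosure requirements rest on the presumption that a researcher who withholds little can do little harm. Rosenthal (2026) shows that this presumption can fail. In his model, a decision maker observes the population distribution of a signal and maximizes his worst-case payoff over the identified set. If payoffs have the expected utility form and the admissible distributions form a compact convex set, then every implementable action can be implemented by concealing one dimension.

That conclusion depends on the worst case being a single admissible distribution. This need not be so if the admissible set is not convex, if the decision maker minimizes regret, or if he reasons about how the disclosure was chosen. Rosenthal leaves other attitudes toward ambiguity, along with finite samples, to future work. How much must a researcher conceal in general?

We show that the two open directions are linked: the answer to the identification question is a sample size. Let $W_d$ be the slack in the decision maker's incentives that the researcher needs, in the least favorable environment, if she may conceal only $d$ dimensions. Let $B_m$ be the largest expected amount by which the best payoff in a sample of size $m$ exceeds the best payoff in the population.

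We develop three sets of results. First, Theorem 1 shows that
$$
W_m\;\le\;B_m\;\le\;2W_d+20\sqrt{\frac{(d+1)\log m}{m}}
$$
for every decision problem with payoffs in $[0,1]$, under maxmin, minimax regret, and Bayesian decision making. The left inequality comes from hiding the truth among randomly drawn decoys. It extends to nonlinear payoffs and to variational and smooth ambiguity preferences. The right inequality is our main contribution. It says that the researcher can succeed with few hidden dimensions, by any method, only if a comparably small sample reveals the value of the problem.

Second, Theorem 2 characterizes the families of problems in which bounded concealment is approximately as powerful as unrestricted concealment. They are exactly the families whose value is uniformly estimable, and they include every family in which good decisions can be learned from data.

Third, Theorem 3 treats covariate-dependent treatment rules, allowing for an unknown assignment mechanism. The number of dimensions that must be hidden is of the order of the VC dimension of the class of rules. Under minimax regret it grows at least polynomially in that dimension even on compact convex admissible sets.

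**Statistical context.** The quantity $B_m$ is the familiar optimism of empirical welfare maximization. Analysts control it by restricting attention to simple policies. Our results show that any restriction that controls this optimism also makes near-complete disclosure easy to circumvent.

**Roadmap.** Section 2 gives an example, Section 3 the model, and Section 4 the related literature. Section 5 states the general results and Section 6 applies them to treatment effects. Section 7 concludes. Proofs are in Appendices A and B.

## 2 Motivating Example

A population consists of $k$ equally large groups. In each group exactly one of two treatments works, yielding outcome $1$ rather than $0$. A policymaker assigns a treatment to each group and regards the $2^k$ patterns as equally likely. A researcher wants everyone to receive the new treatment. That policy earns $1/2$ in expectation and is optimal without data, while full disclosure allows the policymaker to earn $1$.

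Suppose the researcher draws $d$ decoy patterns at random and discloses every linear statistic on which the truth and the decoys agree. This conceals at most $d$ dimensions. Even a policymaker who is handed the list of $d+1$ patterns can do no better than take a majority vote in each group. Table 1 reports his gain over following the researcher's advice. It does not depend on $k$.

*Table 1: Largest possible gain from using the disclosed data*

| Concealed dimensions $d$ | 0 | 2 | 4 | 24 | 100 |
|---|---|---|---|---|---|
| Gain | 0.50 | 0.25 | 0.19 | 0.08 | 0.04 |

Now suppose that group sizes are also uncertain and that each admissible population occupies only a few groups. A short list of such populations may hardly overlap, in which case one policy serves all of them. In Section 6 we construct an environment where the policymaker earns at most $5/8$ without data, yet guarantees $8/9$ unless the researcher conceals a number of dimensions proportional to $k$. An honest analyst likewise needs a sample of size proportional to $k$ before she stops overfitting. Theorem 1 shows that this agreement is general.

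## 3 Model

We write $\|\nu-\nu'\|=\frac12\sum_\omega|\nu(\omega)-\nu'(\omega)|$ for total variation distance, and Lipschitz constants refer to this distance. We write $\hat\rho_m$ for the empirical distribution of $m$ independent draws from $\rho$, and $\bar\pi$ for the mean of a finitely supported distribution $\pi$ over distributions. Logarithms are natural unless marked otherwise.

**States, actions, and beliefs.** A *decision problem* consists of finite sets $\Omega$ and $A$ and a payoff function $u:A\times\Omega\to[0,1]$. For $\alpha\in\Delta(A)$ and $\nu\in\Delta(\Omega)$, let
$$
U(\alpha,\nu)=\sum_{a,\omega}\alpha(a)\nu(\omega)u(a,\omega),\qquad V(\nu)=\max_{a\in A}U(a,\nu).
$$
The value $V$ is convex and 1-Lipschitz. The true distribution $\mu$ belongs to an *admissible set* $\mathcal P\subset\Delta(\Omega)$, which need not be convex.

**Information structures.** An information structure is a stochastic map $E$ from $\Omega$ to a finite set of messages. The decision maker observes $E$ and the message distribution $E\mu$. His *identified set* is
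$$
\mathcal P_\mu(E)=\{\nu\in\mathcal P:\nu-\mu\in\ker E\}.
$$
The structure *conceals* $\dim\ker E$ dimensions. By Proposition 1 of Rosenthal (2026), every linear subspace of $\{h\in\mathbb R^\Omega:\sum_\omega h(\omega)=0\}$ is the kernel of some information structure.

**The decision maker's problem.** We consider two kinds of decision maker.

A *prior-free* decision maker has a 1-Lipschitz benchmark $r:\Delta(\Omega)\to\mathbb R$. Given an identified set $C$, he evaluates actions by
$$
G(\alpha,C)=\inf_{\nu\in C}\,[U(\alpha,\nu)-r(\nu)],\qquad G(C)=\max_\alpha G(\alpha,C).
$$
The benchmark $r=0$ gives maxmin, and $r=V$ gives minimax regret. Structure $E$ *$\varepsilon$-implements* $\alpha$ under $\mu$ if $G(\alpha,C)\ge G(C)-\varepsilon$ for $C=\mathcal P_\mu(E)$.

A *sophisticated* decision maker knows how disclosures are chosen. Here $\mathcal P$ is finite. The researcher commits to a *policy*, which assigns to each $\mu\in\mathcal P$ a finitely supported lottery over pairs $(E,a)$ of a structure and a recommended action. The policy's *outcome* is the induced map $q:\mathcal P\to\Delta(A)$.

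The decision maker observes $(E,E\mu,a)$. Each of his decision rules yields a profile $x\in\mathbb R^{\mathcal P}$ of expected payoffs, which he evaluates by a concave nondecreasing function $\Psi:\mathbb R^{\mathcal P}\to\mathbb R$. Let $x^*$ be the profile from following recommendations. The policy *$\varepsilon$-implements* its outcome if
$$
\Psi(x-\varepsilon\mathbf 1)\le\Psi(x^*)\quad\text{for every attainable profile }x.
$$
The decision maker is *Bayesian* if $\Psi(x)=\pi\cdot x$ for a prior $\pi\in\Delta(\mathcal P)$. General $\Psi$ accommodates ex ante minimax regret, variational preferences (Maccheroni et al., 2006), and smooth ambiguity aversion (Klibanoff et al., 2005).

For both kinds, *implements* means $0$-implements. A *criterion* is either a benchmark $r$ or Bayesian decision making.

**The researcher's problem.** Fix a decision problem and a criterion. The *concealment slack* $W_d$ is the infimum of the $\varepsilon\ge0$ with the following property. For every admissible set, and every true distribution or prior, each implementable action or outcome can be $\varepsilon$-implemented while concealing at most $d$ dimensions.

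Thus $W_d$ is small when a cap of $d$ hidden dimensions places almost no constraint on the researcher.

**The analyst's problem.** An honest analyst observes $m$ independent states and reports the best payoff in her sample. Her worst-case *optimism* is
$$
B_m=\max_{\rho\in\Delta(\Omega)}\big[\mathbb E\,V(\hat\rho_m)-V(\rho)\big].
$$
This definition involves no information structure, admissible set, or attitude toward ambiguity.

## 4 Related literature

The framework and the maxmin notion of implementation are due to Rosenthal (2026). Minimax regret under partial identification follows Manski (2007). For our Bayesian decision maker, the implementable outcomes are those of Kamenica and Gentzkow (2011), with the population distribution in the role of the state.

Sampling as a method of sparse approximation goes back to Maurey (see Pisier, 1981). Althöfer (1994) and Lipton and Young (1994) use it to find near-optimal strategies with small support, and Moran and Yehudayoff (2016) obtain support bounds from the VC dimension. Cheng et al. (2015) use sampled posteriors in persuasion, and Dughmi and Xu (2016) hide the true state among independent draws from the prior. Our decoy construction adapts these ideas. That learnability controls optimism is due to Shalev-Shwartz et al. (2010), whose resampling argument we use in Theorem 2.

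The converse is, to our knowledge, new. Its closest relatives concern norms. Mirrokni et al. (2017) prove lower bounds for sparse approximation in $\ell_p$. Artstein and Kadets (2025) and Ivanov and Kadets (2026) show that a Banach space admits dimension-free sparse approximation exactly when it has nontrivial type, and the latter paper identifies the optimal exponent through the Maurey–Pisier theorem.

Those results do not give Theorem 1. The norm associated with a decision problem tracks the payoffs of all actions, whereas incentives depend on the optimized payoff. For example, adding an action that always pays $1$ leaves that norm unchanged and makes $B_m$ zero. We compare sparsity with sample size for an arbitrary convex Lipschitz function, at each finite scale.

Kitagawa and Tetenov (2018) show that the VC dimension governs the statistical cost of learning treatment rules. Section 6 gives the counterpart for concealment.

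## 5 Concealment and sample size

**Theorem 1.** *For every decision problem, every criterion, and all integers $d\ge0$ and $m\ge2$,*
$$
W_m\;\le\;B_m\;\le\;2W_d+20\sqrt{\frac{(d+1)\log m}{m}}. \tag{1}
$$

Let $D(\varepsilon)$ be the least $d$ with $W_d\le\varepsilon$, and let $M(\varepsilon)$ be the least $m\ge2$ with $B_m\le\varepsilon$. For $0<\varepsilon<1$ and a universal constant $c_0$, the theorem gives
$$
D(\varepsilon)\le M(\varepsilon),\qquad
M(3\varepsilon)\le c_0\,\frac{D(\varepsilon)+1}{\varepsilon^2}\,\log\frac{D(\varepsilon)+2}{\varepsilon}.
$$
Because $M$ does not depend on the criterion, all criteria require the same amount of concealment up to these factors.

The remainder in (1) is optimal up to its constant and logarithm. Suppose the state is a pair $(x,y)\in\{1,\dots,k\}\times\{0,1\}$, and an action guesses $y$ for each $x$, earning $1$ when correct. Then $W_{2k-1}=0$, because no structure conceals more than $2k-1$ dimensions. Yet $B_m\ge\frac14\sqrt{k/m}$ for $m\ge k$, as we verify in Appendix A.

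The left inequality in (1) follows from a result that does not need expected utility. For any function $U:A\times\mathcal P\to[0,1]$, extended linearly to mixed actions, let
$$
b_m(\mathcal P)=\sup_\pi\Big[\mathbb E\max_a\frac1m\sum_{i=1}^mU(a,\nu_i)-\max_a\mathbb E\,U(a,\nu_1)\Big],
$$
where $\pi$ is finitely supported on $\mathcal P$ and the $\nu_i$ are independent draws from $\pi$.

**Proposition 1.** *Let $U:A\times\mathcal P\to[0,1]$ be arbitrary and let $m\ge1$.*

1. *For any bounded benchmark and any $\varepsilon>b_m(\mathcal P)$, every action implementable under $\mu$ can be $\varepsilon$-implemented under $\mu$ while concealing at most $m$ dimensions.*
2. *For any sophisticated decision maker, every implementable outcome can be $b_m(\mathcal P)$-implemented while concealing at most $m-1$ dimensions.*
3. *Always $b_m(\mathcal P)\le\sqrt{\log|A|/(2m)}$. Under expected utility, $b_m(\mathcal P)\le B_m$.*

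In particular, any number of dimensions above $\log|A|/(2\varepsilon^2)$ suffices when bounded payoffs depend on least squares coefficients, instrumental variables estimands, or any other feature of the population.

The right inequality in (1) rests on a converse to the sampling method. For a finite set $Z$ of distributions, define
$$
L_n(Z)=\min\{V(\nu):\nu\text{ is a convex combination of at most }n\text{ members of }Z\}
$$
and $\operatorname{osc}_Zr=\max_Zr-\min_Zr$.

**Proposition 2.** *Let $\Theta$ be finite, let $V:\Delta(\Theta)\to[0,1]$ be convex and 1-Lipschitz, and let $r:\Delta(\Theta)\to\mathbb R$ be 1-Lipschitz. Suppose that $n\ge1$ and $W\ge0$ satisfy*
$$
L_n(Z)\le V(\bar\pi)+W+\operatorname{osc}_Zr \tag{2}
$$
*for every nonempty finite $Z\subset\Delta(\Theta)$ and every $\pi\in\Delta(Z)$. Then for all $\rho\in\Delta(\Theta)$ and $m\ge2$,*
$$
\mathbb E\,V(\hat\rho_m)-V(\rho)\le2W+20\sqrt{n\log m/m}.
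$$

Hypothesis (2) says that some carefully chosen sparse mixture has a low value. The conclusion says that a random one does. The difficulty is that, in a large state space, the good mixtures can be far too rare for sampling to find.

The proof therefore uses (2) twice. The first use replaces $\rho$ by a distribution on at most $m^3$ states, at a cost of about $W$ in optimism. On that small space we construct a set $Z$ whose sparse mixtures all have high value, and the second use of (2) bounds the remaining optimism.

The same argument applies under maintained structural assumptions.

**Proposition 3.** *Let $\mathcal Q\subset\Delta(\Omega)$ be convex and nonempty. If $W_d$ is defined using only admissible sets $\mathcal P\subset\mathcal Q$, then (1) holds with $b_m(\mathcal Q)$ in place of $B_m$.*

Since (1) is independent of $|\Omega|$ and $|A|$, it also characterizes families of problems of unbounded size.

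**Definition 1.** A family of decision problems is *finitely manipulable* under a criterion if $W_d\to0$ as $d\to\infty$, uniformly over the family.

**Definition 2.** A family is *estimable* if for every $\varepsilon>0$ there is a $k$ such that each of its problems has an estimator $T:\Omega^k\to[0,1]$ with $\mathbb E_\rho|T-V(\rho)|\le\varepsilon$ for all $\rho$. It is *learnable* if, with the same quantifiers, there is a rule $\hat\alpha:\Omega^k\to\Delta(A)$ with $\mathbb E_\rho U(\hat\alpha,\rho)\ge V(\rho)-\varepsilon$ for all $\rho$.

**Theorem 2.** *For any family of decision problems, the following statements are equivalent:*

1. *The family is finitely manipulable under at least one of the maxmin, minimax regret, and Bayesian criteria.*
2. *The family is estimable.*
3. *The family is finitely manipulable under all three criteria.*

*Every learnable family satisfies these statements.*

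## 6 Treatment effects

The observed state is $(Y,T,X)$. The treatment $T$ is binary, the covariate $X$ lies in a finite set $\mathcal X$, and the outcome $Y$ lies in a finite subset of $[0,1]$ containing $0$ and $1$. Treatment is unconfounded. The assignment mechanism belongs to a given nonempty set of mechanisms, each of which assigns both treatments with positive probability at every $x$. Let $\mathcal P^*$ be the set of distributions consistent with some such mechanism.

An action is a rule $a:\mathcal X\to\{0,1\}$ from a class $A$, with payoff
$$
U(a,\nu)=\sum_x\nu(x)\,\mathbb E_\nu[Y\mid T=a(x),X=x].
$$
This payoff is generally nonlinear in $\nu$ when the mechanism is unknown. Let $v\ge1$ be the VC dimension of $A$, that is, the size of the largest set of covariate values on which $A$ realizes every treatment pattern. We define $W_d$ as before, with $\mathcal P$ ranging over subsets of $\mathcal P^*$.

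**Theorem 3.** *There are universal constants $c_1,c_2>0$ such that, under each of the maxmin, minimax regret, and Bayesian criteria:*

1. *$W_d\le c_1\sqrt{v/d}$ for all $d\ge1$.*
2. *$W_d\ge1/4$ whenever $d+1\le c_2v$.*
3. *If attention is restricted to admissible sets whose members share a covariate distribution, then $W_d\le1/(2\sqrt d)$ for all $d\ge1$, whatever the class $A$.*

At any fixed accuracy below $1/4$, the researcher therefore needs to conceal on the order of $v$ dimensions. Part 3 locates the source of this requirement in uncertainty about who is in the population.

The admissible set constructed for part 2 is not convex. Under maxmin with a known mechanism it cannot be compact and convex, by Theorem 2 of Rosenthal (2026). Minimax regret behaves differently.

**Proposition 4.** *Let $h=\lfloor\log_2(v+1)\rfloor$. There is a compact convex admissible set on which $U$ is affine, together with a true distribution and an action implementable under minimax regret, such that $\varepsilon$-implementing that action while concealing at most $d$ dimensions requires*
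$$
\varepsilon\ge\frac12-\sqrt{\frac{\log(d+1)}{2h}}.
$$

In this environment one dimension suffices against a maxmin policymaker. Against a regret minimizer, accuracy $1/4$ requires $d+1\ge e^{h/8}$, which grows as a power of $v$.

## 7 Discussion and conclusions

The amount of concealment needed for manipulation is a statistical property of the decision problem. A cap on hidden dimensions offers almost no protection once it exceeds the relevant sample size. Well below that size, there are environments in which it offers substantial protection. Moving among maxmin, regret, and Bayesian reasoning changes this threshold only within the factors in Theorem 1.

We make three comments on scope. First, implementation is approximate: the decision maker may gain up to $\varepsilon$ by departing from the intended action. Second, the upper bounds hold in every environment, while the lower bounds exhibit some environment. Third, the results for sophisticated decision makers assume that the researcher can commit, as is standard in Bayesian persuasion.

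Two questions remain. We do not know whether the logarithm or the factor $2$ in (1) can be removed. We also do not know whether Theorem 2 holds for minimax regret when only convex admissible sets are allowed, although Theorem 3 and Proposition 4 show that bounded VC dimension remains the exact condition in treatment choice.

## A Technical material, Section 5

We use the inequality of McDiarmid (1989). If $F$ is a function of independent variables and changing the $i$th variable changes $F$ by at most $c_i$, then each of $\Pr(F-\mathbb EF\ge x)$ and $\Pr(F-\mathbb EF\le-x)$ is at most $\exp(-2x^2/\sum_ic_i^2)$ for $x>0$.

**Proof of Proposition 1.** Write $b_m=b_m(\mathcal P)$.

*Part 1.* Suppose $E$ implements $\alpha$ under $\mu$, with identified set $C$, and let $\eta=\varepsilon-b_m$. The vectors $(U(a,\nu)-r(\nu))_{a\in A}$, for $\nu\in C$, form a bounded set and so have a finite $\eta$-net in the maximum norm. The minimax theorem, applied to this net, gives a finitely supported $\pi$ on $C$ with
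$$
\max_a\mathbb E_\pi[U(a,\nu)-r(\nu)]\le G(C)+\eta.
$$
By the definition of $b_m$, some realization of $m$ draws from $\pi$ satisfies
$$
\max_a\frac1m\sum_{i=1}^m[U(a,\nu_i)-r(\nu_i)]\le G(C)+\varepsilon.
$$
Choose a structure whose kernel is the span of the vectors $\nu_i-\mu$. Its identified set $C'$ contains every $\nu_i$, so $G(C')\le G(C)+\varepsilon$. Its kernel lies in $\ker E$, so $C'\subset C$ and $G(\alpha,C')\ge G(\alpha,C)=G(C)$.

*Part 2.* Let $q$ be implementable, with profile $x^*$. Then $x^*$ maximizes $\Psi$ over the convex set $X$ of profiles of rules that depend only on the recommendation. By the first-order condition for concave maximization (Rockafellar, 1970, Theorem 27.4), $\Psi$ has a supergradient $p$ at $x^*$ with $p\cdot(x-x^*)\le0$ for all $x\in X$. Monotonicity gives $p\ge0$.

If $p=0$, then $x^*$ maximizes $\Psi$ globally, and full disclosure with the same recommendations implements $q$. Otherwise normalize $p$ to a prior $\pi$. For each action $a$ recommended with positive probability under $\pi$, let $\pi_a$ be the posterior given that recommendation. The first-order condition says that $a$ maximizes $\mathbb E_{\pi_a}U(\cdot,\nu)$.

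Consider the following policy. Given $\mu$, draw $a$ from $q(\mu)$, and then draw $m-1$ independent decoys from $\pi_a$. If $\pi_a$ is undefined, disclose fully. Let $S$ be the multiset consisting of $\mu$ and the decoys. Use a structure, chosen as a function of $S$ alone, whose kernel is spanned by the differences of members of $S$. This policy has outcome $q$ and conceals at most $m-1$ dimensions.

All members of $S$ generate the same message distribution, so the decision maker's observation is a function of $(a,S)$. When $\mu\sim\pi$, the truth and the decoys are independent draws from $\pi_a$ conditional on $a$. Hence $\mu$ is uniform on $S$, counted with multiplicity, conditional on $(a,S)$. Every attainable profile $x$ therefore satisfies
$$
\pi\cdot x\le\mathbb E\max_{a'}\frac1m\sum_{\nu\in S}U(a',\nu)\le\pi\cdot x^*+b_m.
$$
It follows that $\Psi(x-b_m\mathbf 1)\le\Psi(x^*)+p\cdot(x-b_m\mathbf 1-x^*)\le\Psi(x^*)$.

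*Part 3.* Let $\xi_a=\frac1m\sum_iU(a,\nu_i)-\mathbb EU(a,\nu_1)$. Hoeffding's lemma gives $\mathbb Ee^{t\xi_a}\le e^{t^2/(8m)}$, so $\mathbb E\max_a\xi_a\le t^{-1}\log|A|+t/(8m)$ for all $t>0$. Optimizing over $t$ gives the first bound.

Under expected utility, draw one state from each $\nu_i$. These states are independent draws from $\rho=\bar\pi$, and their empirical distribution has conditional mean $\frac1m\sum_i\nu_i$. Convexity gives $\mathbb EV(\frac1m\sum_i\nu_i)\le\mathbb EV(\hat\rho_m)\le V(\bar\pi)+B_m$. ∎

We prove Proposition 2 through two lemmas, under its hypotheses. Write $g_m(\rho)=\mathbb EV(\hat\rho_m)$. Coupling the draws shows that $g_m$ is 1-Lipschitz. It is also nonincreasing in $m$, because an empirical distribution is the average of its leave-one-out versions and $V$ is convex.

In the lemmas, $m=ns\ge3$ for an integer $s$, and
$$
\tau=\sqrt{(\log m)/s},\qquad\text{so that}\qquad 3/m^2\le1/m\le1/s\le\tau.
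$$
A *block* from $\rho$ is the empirical distribution of $s$ independent draws from $\rho$. For a block $z$ and a 1-Lipschitz function $\phi$, McDiarmid's inequality gives
$$
\Pr\big(\phi(z)-\mathbb E\phi(z)\ge x\big)\le e^{-2sx^2}. \tag{3}
$$

**Lemma 1.** *For every $\rho$ there is a distribution $\rho'$ on at most $m^3$ states with*
$$
g_m(\rho')-V(\rho')\ge g_m(\rho)-V(\rho)-W-5\tau.
$$

*Proof.* Let $\mathcal S$ be the compact set of distributions $\nu$ that are supported on at most $m$ states and satisfy $V(\nu)\le V(\rho)+W+3\tau$. We first show that $\rho$ is within $\tau$ of the convex hull of $\mathcal S$.

Fix $f:\Theta\to[0,1]$. Let $Z$ be the finite set of possible blocks $z$ from $\rho$ that satisfy
$$
z\cdot f\le\rho\cdot f+\tau\qquad\text{and}\qquad|r(z)-\mathbb E\,r(\hat\rho_s)|\le\tau.
$$
By (3), a block falls outside $Z$ with probability at most $3/m^2<1$. Let $\pi$ be the law of a block conditional on $Z$. A block has mean $\rho$, so $\|\bar\pi-\rho\|\le3/m^2\le\tau$. Also $\operatorname{osc}_Zr\le2\tau$.

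By (2), some mixture $\nu$ of at most $n$ members of $Z$ has $V(\nu)\le V(\rho)+W+3\tau$. It is supported on at most $ns=m$ states, so $\nu\in\mathcal S$. Moreover $(\nu-\rho)\cdot f\le\tau$. Since $f$ was arbitrary, the minimax theorem gives
$$
\min_{\nu\in\operatorname{conv}\mathcal S}\|\nu-\rho\|
=\max_{f\in[0,1]^\Theta}\ \min_{\nu\in\operatorname{conv}\mathcal S}(\nu-\rho)\cdot f\le\tau.
$$
Thus there is a finitely supported random element of $\mathcal S$ whose mean $\rho_1$ satisfies $\|\rho_1-\rho\|\le\tau$.

Let $\rho'$ be the average of $m^2$ independent copies of this random element. Every realization of $\rho'$ is supported on at most $m^3$ states. By convexity, every realization satisfies $V(\rho')\le V(\rho)+W+3\tau$.

Generate each of $m$ draws from $\rho'$ by choosing one of the $m^2$ copies uniformly and drawing a state from it. Whenever the chosen copy has been used before, replace the draw by a fresh draw from $\rho_1$. Unconditionally, the modified sample consists of independent draws from $\rho_1$. The expected number of replacements is at most $\binom m2/m^2\le1$, and each changes $V$ by at most $1/m$. Therefore
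$$
\mathbb E\,g_m(\rho')\ge g_m(\rho_1)-1/m\ge g_m(\rho)-2\tau.
$$
Some realization of $\rho'$ attains at least this expectation, which proves the lemma. ∎

The next lemma shows that the value of a sparse mixture of blocks cannot be reduced much by choosing the blocks and weights after seeing them. Its last step groups sorted weights, a device familiar from sparse recovery (Candès et al., 2006).

**Lemma 2.** *Let $z_1,\dots,z_{m^4}$ be independent blocks from $\rho$. With probability at least $7/8$,*
$$
L_n(\{z_1,\dots,z_{m^4}\})\ge g_m(\rho)-9\tau.
$$

*Proof.* A *configuration* is a list $((j_1,w_1),\dots,(j_n,w_n))$ with distinct indices and with weights $w_1\ge\dots\ge w_n\ge0$ that are multiples of $1/m$ and sum to one. By rounding, every mixture of at most $n$ blocks is within $n/m=1/s\le\tau$ of the mixture given by a configuration. It therefore suffices to bound the value of every configuration below by $g_m(\rho)-8\tau$.

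A *prefix* $\kappa$ of length $t$ consists of the first $t$ entries of a configuration. Let $z'_1,\dots,z'_n$ be additional independent blocks, and let $\mathbb E'$ integrate over these alone. Define
$$
F(\kappa)=\mathbb E'\,V\Big(\sum_{i\le t}w_iz_{j_i}+\frac{1-\sum_{i\le t}w_i}{n-t}\sum_{i>t}z'_i\Big),
$$
with the second term omitted when $t=n$. The empty prefix has $F=g_m(\rho)$. For a full configuration, $F$ is the value of its mixture.

Fix a prefix $\kappa'$ of length $t'$ and its initial segment $\kappa$ of length $t<t'$. We claim that
$$
\mathbb E\big[F(\kappa')\mid z_{j_1},\dots,z_{j_t}\big]\ge F(\kappa). \tag{4}
$$
On both sides, the weight $1-\sum_{i\le t}w_i$ is spread over $n-t$ independent blocks. On the right it is spread equally. Permuting the weights of those blocks leaves the left side unchanged. Averaging over all permutations and using the convexity of $V$ gives (4).

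Let $\sigma^2=\sum_{t<i\le t'}w_i^2$. Changing one draw in block $j_i$ changes $F(\kappa')$ by at most $w_i/s$. McDiarmid's inequality, applied conditionally on the first $t$ blocks, and (4) give
$$
\Pr\big(F(\kappa')<F(\kappa)-2\tau\sigma\sqrt{t'}\big)\le e^{-8s\tau^2t'}=m^{-8t'}. \tag{5}
$$
If $\sigma=0$, the probability is zero by (4).

Set $t_k=\min\{2^k-1,n\}$ for $k=0,\dots,K$, where $K$ is the first index with $t_K=n$. There are at most $(m^4(m+1))^t\le m^{6t}$ prefixes of length $t$. Apply (5) to every prefix of length $t_k$ and its initial segment of length $t_{k-1}$, for all $k\ge1$. The total failure probability is at most $\sum_{t\ge1}m^{-2t}\le1/8$. Outside this event, every configuration satisfies
$$
V\Big(\sum_iw_iz_{j_i}\Big)\ge g_m(\rho)-2\tau\sum_{k=1}^K\sigma_k\sqrt{t_k},
\qquad\sigma_k^2=\sum_{t_{k-1}<i\le t_k}w_i^2.
$$

It remains to show that the sum is at most $4$. Its first term is $w_1\le1$. Let $\lambda_k$ be the total weight in the $k$th group $\{i:t_{k-1}<i\le t_k\}$. For $k\ge2$, group $k-1$ has exactly $2^{k-2}$ members, so each weight in group $k$ is at most $\lambda_{k-1}/2^{k-2}$. Group $k$ has at most $2^{k-1}$ members, and hence
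$$
\sigma_k\sqrt{t_k}\le2^{(k-1)/2}\,\frac{\lambda_{k-1}}{2^{k-2}}\,2^{k/2}=2^{3/2}\lambda_{k-1}.
$$
The sum is at most $1+2^{3/2}<4$. ∎

**Proof of Proposition 2.** First let $m=ns\ge3$. Take $\rho'$ from Lemma 1 and draw $m^4$ independent blocks from it. Let $Z$ be the set of these blocks, and let $\pi$ be the law of a uniformly chosen one.

The mean $\bar\pi$ is the empirical distribution of $m^4s$ draws from a distribution on at most $m^3$ states. By Cauchy–Schwarz,
$$
\mathbb E\|\bar\pi-\rho'\|\le\frac12\sum_\theta\sqrt{\frac{\rho'(\theta)}{m^4s}}\le\frac1{2\sqrt{ms}}.
$$
Markov's inequality gives $\Pr(\|\bar\pi-\rho'\|>\tau)\le1/(2\sqrt{m\log m})<1/3$. By (3), $\Pr(\operatorname{osc}_Zr>4\tau)\le2m^4m^{-8}<1/8$.

Together with Lemma 2, these bounds show that some realization satisfies
$$
\|\bar\pi-\rho'\|\le\tau,\qquad\operatorname{osc}_Zr\le4\tau,\qquad L_n(Z)\ge g_m(\rho')-9\tau.
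$$
Applying (2) to this realization yields $g_m(\rho')-V(\rho')\le W+14\tau$. Lemma 1 then gives
$$
g_m(\rho)-V(\rho)\le2W+19\tau. \tag{6}
$$

Now let $m\ge2$ be arbitrary. The claim is trivial if $20\sqrt{n\log m/m}\ge1$. Otherwise $m>400n\log2>200n$, so $s=\lfloor m/n\rfloor\ge0.99\,m/n$ and $ns\ge3$. Apply (6) at sample size $ns$ and use $g_m\le g_{ns}$. Since $19/\sqrt{0.99}<20$, the claim follows. ∎

The next lemma connects hypothesis (2) to implementation.

**Lemma 3.** *For every criterion, every nonempty finite $Z$ that is allowed as an admissible set, and every $\pi\in\Delta(Z)$,*
$$
L_{d+1}(Z)\le V(\bar\pi)+W_d+\operatorname{osc}_Zr,
$$
*where $r=0$ for the Bayesian criterion. This requires only that $U(a,\cdot)$ be affine on $\operatorname{conv}Z$.*

*Proof.* Take $\mathcal P=Z$ and write $L=L_{d+1}(Z)$. If a structure conceals at most $d$ dimensions, each of its identified sets $C$ lies in an affine space of dimension at most $d$. By Carathéodory's theorem, $V\ge L$ on $\operatorname{conv}C$. The minimax theorem then provides an action $\beta_C$ with
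$$
U(\beta_C,z)\ge L\quad\text{for all }z\in C.
$$

Consider a Bayesian with prior $\pi$. Always recommending a fixed action optimal at $\bar\pi$ is implementable by disclosing nothing, and following that recommendation earns $V(\bar\pi)$. Under any policy that conceals at most $d$ dimensions, playing $\beta_C$ earns at least $L$. Hence $W_d\ge L-V(\bar\pi)$.

Consider next a benchmark $r$. Let $\alpha$ maximize $G(\cdot,Z)$, so that disclosing nothing implements $\alpha$ under every member of $Z$. Since $U(\alpha,\bar\pi)\le V(\bar\pi)$, some $\mu\in Z$ has $U(\alpha,\mu)\le V(\bar\pi)$. For every identified set $C\ni\mu$ as above,
$$
G(\beta_C,C)-G(\alpha,C)\ge\big(L-\max_Zr\big)-\big(V(\bar\pi)-\min_Zr\big).
$$
Thus $W_d$ is at least the right side. ∎

**Proof of Theorem 1.** Proposition 1 gives $W_m\le B_m$. Lemma 3 verifies (2) with $\Theta=\Omega$, $n=d+1$, and $W=W_d$. Proposition 2 then gives the second inequality. ∎

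For the example following Theorem 1, take $\rho$ uniform. Let $S_x$ be the number of observations equal to $(x,1)$ minus the number equal to $(x,0)$. Then $V(\hat\rho_m)-V(\rho)=\frac1{2m}\sum_x|S_x|$. For $m\ge k$ we have $\mathbb ES_x^2=m/k$ and $\mathbb ES_x^4\le4(m/k)^2$. Hölder's inequality gives $\mathbb E|S_x|\ge\frac12\sqrt{m/k}$, and so $B_m\ge\frac14\sqrt{k/m}$.

**Proof of Proposition 3.** The first inequality follows from Proposition 1. For the second, fix a finite set $\Theta\subset\mathcal Q$ and let $\Lambda:\Delta(\Theta)\to\mathcal Q$ send each distribution to its mean. This map is affine and 1-Lipschitz. For finite $Z\subset\Delta(\Theta)$, Lemma 3 applied to $\Lambda(Z)\subset\mathcal Q$ gives (2) for the functions $V\circ\Lambda$ and $r\circ\Lambda$. Apply Proposition 2 and take the supremum over $\Theta$ and $\rho\in\Delta(\Theta)$. The supremum of the left side is $b_m(\mathcal Q)$. ∎

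**Proof of Theorem 2.** By (1), finite manipulability under any one criterion is equivalent to $B_m\to0$ uniformly over the family. For the forward direction, let $m\to\infty$ and then $d\to\infty$. It remains to compare this property with estimability and learnability.

Suppose $B_m\to0$ uniformly. The estimator $V(\hat\rho_m)$ has bias in $[0,B_m]$. Integrating McDiarmid's inequality bounds its variance by $1/m$. Its expected absolute error is thus at most $B_m+m^{-1/2}$, and the family is estimable.

Conversely, suppose $T:\Omega^k\to[0,1]$ satisfies $|\mathbb E_\rho T-V(\rho)|\le\varepsilon$ for all $\rho$. Then $V(\hat\rho_m)\le\mathbb E_{\hat\rho_m}T+\varepsilon$. Drawing from $\hat\rho_m$ amounts to resampling the $m$ observations. The $k$ resampled indices are distinct with probability at least $1-k^2/m$, and in that event the resampled observations are independent draws from $\rho$. Hence
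$$
B_m\le2\varepsilon+k^2/m.
$$
An estimable family supplies such a $T$ directly. A learnable family supplies one with $k+1$ arguments, namely the payoff of $\hat\alpha(\omega_1,\dots,\omega_k)$ in state $\omega_{k+1}$. In both cases $B_m\to0$ uniformly. ∎

## B Technical material, Section 6

For the lower bounds, fix one admissible assignment mechanism. Given a distribution $\gamma$ of $(X,H)\in\mathcal X\times\{0,1\}$, assign $T$ by that mechanism, independently of $H$ given $X$, and set $Y=\mathbf 1\{T=H\}$. Thus $H$ is the treatment that works. This defines an affine injection from such distributions into $\mathcal P^*$, and we identify $\gamma$ with its image. On the image,
$$
U(a,\gamma)=\gamma(a(X)=H),
$$
which is affine in $\gamma$. Fix also a set $\mathcal X_0$ of $v$ covariate values on which $A$ realizes every pattern.

**Proof of Theorem 3.**

*Part 1.* Associate with each $\nu$ the distribution of $(X,Y_0,Y_1)$ in which $X$ has its law under $\nu$ and, given $X=x$, each $Y_t$ is drawn independently from $\nu(\cdot\mid T=t,X=x)$. Then $U(a,\nu)=\mathbb EY_{a(X)}$.

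The argument for part 3 of Proposition 1 bounds $b_m(\mathcal P^*)$ by the optimism of the expected-utility problem with payoff $y_0+a(x)(y_1-y_0)$. By symmetrization and contraction, that optimism is at most twice the largest Rademacher average of $A$ on $m$ points. For a class of VC dimension $v$, this average is at most a universal constant times $\sqrt{v/m}$ (see Boucheron et al., 2005, Section 3). Apply Proposition 1 with $m=d$.

*Part 2.* We use a standard random expander (see Vadhan, 2012, Chapter 4), in the spirit of its use for sparse recovery by Berinde et al. (2008). Let $c_2=1/(e^3\,18^4)$. For each $j=1,\dots,v$, draw $18$ points of $\mathcal X_0$ uniformly and independently, and call the resulting set $N_j$.

If $t$ of these sets cover fewer than $16t$ points, then at least $2t$ of their $18t$ draws repeat an earlier draw. For $t\le c_2v$, the probability that this happens for some $t$ sets is at most
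$$
\binom vt\binom{18t}{2t}\Big(\frac{18t}v\Big)^{2t}
\le\Big(\frac{e^3\,18^4\,t}{4v}\Big)^t\le4^{-t}.
$$
These bounds sum to less than one. We may therefore fix sets $N_j$ such that any $t\le c_2v$ of them cover at least $16t$ points. Since $1\le d+1\le c_2v$, each has between $16$ and $18$ members. By Hall's theorem, any $d+1$ of them have pairwise disjoint subsets of size $16$.

Choose independent fair labels $\ell_j(x)\in\{0,1\}$. Let $z_j$ be the population in which $X$ has the uniform distribution $\lambda_j$ on $N_j$ and $H=\ell_j(X)$. Let $Z=\{z_1,\dots,z_v\}$, and let $\pi$ be uniform over the indices.

For any $d+1$ populations, some rule in $A$ matches their labels on the disjoint subsets just found. Hence $L_{d+1}(Z)\ge16/18$. On the other hand,
$$
V(\bar\pi)=\frac12+\frac1{2v}\sum_x\Big|\sum_j\lambda_j(x)\big(2\ell_j(x)-1\big)\Big|.
$$
The expectation of the second term over the labels is at most
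$$
\frac1{2v}\sum_x\Big(\sum_j\lambda_j(x)^2\Big)^{1/2}
\le\frac1{2v}\Big(v\sum_j\frac1{|N_j|}\Big)^{1/2}\le\frac18.
$$
Fix labels with $V(\bar\pi)\le5/8$. Since $V(z_j)=1$ for all $j$, both the maxmin and the regret benchmarks are constant on $Z$. Lemma 3 gives $W_d\ge8/9-5/8>1/4$.

*Part 3.* Let $\lambda$ be the common covariate distribution, and let $\delta_\nu(x)\in[-1,1]$ be the conditional treatment effect under $\nu$. Up to a term that does not depend on $a$, the payoff is $\sum_x\lambda(x)a(x)\delta_\nu(x)$.

For independent draws $\nu_i$ from $\pi$, the variable $\xi(x)=\frac1m\sum_i\delta_{\nu_i}(x)-\mathbb E\delta_{\nu_1}(x)$ has mean zero and variance at most $1/m$. The expression defining $b_m(\mathcal P)$ is therefore at most
$$
\sum_x\lambda(x)\,\mathbb E\max\{\xi(x),0\}=\frac12\sum_x\lambda(x)\,\mathbb E|\xi(x)|\le\frac1{2\sqrt m}.
$$
Apply Proposition 1 with $m=d$. ∎

**Proof of Proposition 4.** Identify $2^h-1$ points of $\mathcal X_0$ with the binary strings of length less than $h$. For $b\in\{0,1\}^h$, define the population $z_b$ by drawing $i$ uniformly from $\{1,\dots,h\}$ and setting $X=b_{<i}=(b_1,\dots,b_{i-1})$ and $H=b_i$. Let $\mathcal P$ be the convex hull of the $z_b$. For a random string $b$,
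$$
V(\mathbb Ez_b)=\frac1h\sum_{i=1}^h\mathbb E\,\psi\big(\Pr(b_i=1\mid b_{<i})\big),
\qquad\psi(p)=\max\{p,1-p\}. \tag{7}
$$

Let $\alpha$ mix equally between two rules that disagree at every point of $\mathcal X_0$. It earns $1/2$ throughout $\mathcal P$, so its maximum regret is $1/2$. When $b$ is uniform, every action earns $1/2$ on average, while $V(z_b)=1$ for every $b$. Hence $\alpha$ minimizes maximum regret on $\mathcal P$ and is implemented by disclosing nothing.

Take any $z_b$ as the true distribution $\mu$. Suppose a structure conceals at most $d$ dimensions. Its identified set $C\ni\mu$ is a polytope of dimension at most $d$, on which $\alpha$ has maximum regret $1/2$.

Regret is convex in the population, so the minimax theorem shows that the minimax regret on $C$ equals
$$
\max_\pi\big[\mathbb E_\pi V(\nu)-V(\bar\pi)\big],
$$
where $\pi$ ranges over distributions on the vertices of $C$. For fixed $\bar\pi$, this is a linear program with at most $d+1$ independent equality constraints. Some maximizer therefore has at most $d+1$ atoms.

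Let $J$ index an atom drawn from this maximizer. Write each atom as a mixture of the $z_b$, and draw $b$ from that mixture given $J$. Put $p_i=\Pr(b_i=1\mid b_{<i})$ and $p_i'=\Pr(b_i=1\mid b_{<i},J)$, and write $I$ for mutual information. By (7), the Lipschitz property of $\psi$, Pinsker's inequality, and the chain rule, the minimax regret on $C$ is at most
$$
\frac1h\sum_i\mathbb E|p'_i-p_i|
\le\frac1h\sum_i\sqrt{\tfrac12I(J;b_i\mid b_{<i})}
\le\sqrt{\frac{I(J;b)}{2h}}
\le\sqrt{\frac{\log(d+1)}{2h}}.
$$
Subtracting this bound from $1/2$ proves the proposition. ∎
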